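\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Optimal bounds on Schur's theorem for sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Lindqvist proved that $x+y=z^2$ is $2$-Ramsey, meaning that it has infinitely many monochromatic solutions in every $2$-coloring of $\N$. We prove the same for $x^2+y^2=z$, which settles the two-color problem for the last of the equations $x^i+y^j=z^k$ with exponents at most two. More generally, we decide exactly when $a(x^2+y^2)+b(x+y)+c=z$, with $a\geq1$, is $2$-Ramsey. Whenever it is, we obtain two sharp quantitative results.
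\begin{itemize}
\item The longest interval that starts at $n$ and can be $2$-colored without a monochromatic solution ends at $(64a^7+o(1))n^8$.
\item The least number of monochromatic solutions in a $2$-coloring of $[n]$ is $\Theta(n^{1/4})$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic Ramsey theory asks which equations survive every finite partition of the integers. An equation is \emph{$r$-Ramsey} if it has infinitely many monochromatic solutions in every $r$-coloring of $\N$, and \emph{Ramsey} if this holds for all $r$. The subject began in 1916, when Schur~\cite{Schur} proved that $x+y=z$ is Ramsey, and Rado~\cite{Rado} went on to settle the linear case.

The simplest nonlinear relatives of Schur's equation are obtained by squaring some of its variables. Up to symmetry there are five of them, and four are known to be $2$-Ramsey. Bergelson~\cite{Bergelson} showed that $x+y^2=z$ is Ramsey, and Moreira~\cite{Moreira} did so for $x+y^2=z^2$. Heule, Kullmann and Marek~\cite{HKM} verified by computer that $x^2+y^2=z^2$ is $2$-Ramsey, and new proofs were recently given by Leng~\cite{Leng} and Wesley~\cite{Wesley}. The equation $x+y=z^2$ is not Ramsey, by a result of Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS}, but Green and Lindqvist~\cite{GL} proved that it is $2$-Ramsey, and Pach~\cite{Pach} found a short proof. The fifth equation is
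\[
x^2+y^2=z.
\]
Di Nasso and Riggio~\cite{DR} showed that it is not Ramsey; see Prendiville~\cite{Prendiville} for the general linear--quadratic equation. To the best of our knowledge, it has remained open whether it is $2$-Ramsey.

When the nonlinear term is on the right, much more is understood. Liu, Pach and S\'andor proved the following theorem, which was partly extended to $ax+by=p(z)$ in~\cite{BDKPP}.

\begin{theorem}[Polynomial Schur's theorem \cite{LPS}]\label{thm: LPS}
Let $p\in\Z[z]$ be non-constant with a positive leading coefficient. Then $x+y=p(z)$ is $2$-Ramsey exactly when $p$ takes an even value.
\end{theorem}

Kim, Liu and Pach~\cite{KLP} made this quantitative. For $p$ of degree $d\geq2$ taking an even value, they showed that the longest interval starting at $n$ which can be colored without a monochromatic solution has length $\Theta(n^{d^2})$, and that the least number of monochromatic solutions in $[n]$ is $n^{2/d^2-o(1)}$.

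In this paper we prove counterparts of all three results with a quadratic on the left. Fix integers $a\geq1$, $b$ and $c$, and put
\[
P(x,y):=a(x^2+y^2)+b(x+y)+c\quad\text{and}\quad\Delta:=2ac-b^2+b.
\]
This covers $p(x)+p(y)$ for every quadratic $p\in\Z[x]$ with a positive leading coefficient. We say that $P$ is \emph{obstructed} if one of the following holds.
\begin{enumerate}[label={\rm (O\arabic*)}]
\item\label{O1} $\Delta\equiv2\pmod3$.
\item\label{O2} $\Delta=0$, and $\gcd(a,b)$ has a prime factor $q\not\equiv1\pmod4$.
\end{enumerate}

\begin{theorem}\label{thm: char}
The equation $P(x,y)=z$ is $2$-Ramsey if and only if $P$ is not obstructed. It is never $3$-Ramsey.
\end{theorem}

In particular, $x^2+y^2=z$ is $2$-Ramsey. More generally, $x^2+y^2+c=z$ is $2$-Ramsey exactly when $c\not\equiv1\pmod3$, and $a(x^2+y^2)=z$ is $2$-Ramsey exactly when all prime factors of $a$ are $1$ modulo $4$. The barrier \ref{O2} has no analogue in Theorem~\ref{thm: LPS}: no periodic coloring avoids $2(x^2+y^2)=z$, but a coloring defined by the $2$-adic valuation does.

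For unobstructed $P$, we also study the two quantities considered in~\cite{KLP}.
\begin{itemize}
\item[(1)] Let $f(n)$ be the largest integer such that some $2$-coloring of $[n,f(n)]$ has no monochromatic solution of $P(x,y)=z$.
\item[(2)] Let $g(n)$ be the least number of monochromatic solutions of $P(x,y)=z$ in a $2$-coloring of $[n]$.
\end{itemize}

Colorings by intervals give a bound for each. For large $n$, let $k_1=P(n,n)$ and $k_2=P(k_1,k_1)$. Color $[k_1,k_2)$ blue and the rest of $[n,P(n,k_2))$ red. Two red numbers below $k_1$ produce a blue value of $P$, two blue numbers produce a value of at least $k_2$, and a number of size at least $k_2$ produces a value outside the interval. Hence
\begin{equation}\label{eq: f lower}
f(n)\geq P(n,k_2)-1=(64a^7+o(1))n^8.
\end{equation}
Next, run this construction from $m=\lceil n^{1/8}\rceil$ and color $[1,m)$ red as well. Every monochromatic solution in $[n]$ then has $z<P(m,m)$, so $x,y=O(m)$. Hence
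\begin{equation}\label{eq: g upper}
g(n)=O(n^{1/4}).
\end{equation}
Both constructions turn out to be optimal.

\begin{theorem}\label{thm: interval}
If $P$ is not obstructed, then $f(n)=(64a^7+o(1))n^8$.
\end{theorem}

\begin{theorem}\label{thm: counting}
If $P$ is not obstructed, then $g(n)=\Theta(n^{1/4})$.
\end{theorem}

The proof uses a limiting argument, so it gives no explicit rate in Theorem~\ref{thm: interval} and no explicit constant in the lower bound of Theorem~\ref{thm: counting}.

\section{Preliminaries}

Our colors are red $(+1)$ and blue $(-1)$, and solutions are ordered triples. We write $v_q$ for the $q$-adic valuation. For a finite set $S$ of primes, let $\Z_S=\prod_{q\in S}\Z_q$ and $\Q_S=\prod_{q\in S}\Q_q$, with $\Q$ embedded diagonally. For a ring $A$, let $A[i]=A[T]/(T^2+1)$. We identify a pair $(x,y)$ with the \emph{point} $\xi=x+iy$, whose \emph{norm} is $\xi\bar\xi=x^2+y^2$. A \emph{rotation} is a point of norm $1$.

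It is convenient to complete the square. Let
\[
\X:=b+2a\Z\quad\text{and}\quad R(x,y):=\frac{x^2+y^2}{2}+\Delta.
\]
Then
\begin{equation}\label{eq: substitution}
R(2ax+b,\,2ay+b)=2aP(x,y)+b,
\end{equation}
so it is equivalent to study $R(x,y)=z$ in $\X$. From now on, a \emph{solution} means a solution of this equation.

Suppose that a subset of $\Z$ or of $\Z_S$ is $2$-colored. A point is \emph{red} if both of its coordinates are red, and \emph{blue} if both are blue. A red point and a blue point of the same norm form a \emph{bad pair}. A point $x+iy$ is \emph{exceptional} if $(x,y,R(x,y))$ is monochromatic. The following is our version of \cite[Lemma~2.1]{KLP}.

\begin{lemma}\label{lem: bad}
If the common value of $R$ on a bad pair is colored, then one of its two points is exceptional. Thus $t$ disjoint bad pairs of this kind give $t$ monochromatic solutions.
\end{lemma}
\begin{proof}
The common value has the color of one of the two points.
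\end{proof}

\subsection{Proof ideas}
We build on the method of switches, which was introduced by Pach~\cite{Pach} and developed in~\cite{LPS,KLP}. For $x+y=p(z)$, a change of color at $k$ makes the coloring monotone along steps $p(k+s)-p(k)$, because a step in the wrong direction gives a monochromatic solution whatever the color of the remaining variable. Kim, Liu and Pach then join a red number to a blue number by a chain of such steps, and find a bad step in the chain.

In our equation the remaining variable is $z$, and the steps have to be taken among the squares. A single switch is now almost useless, since $x^2-x'^2$ takes a given nonzero value only finitely often. We therefore run the argument on blocks of integers rather than on single integers.

First, we show that if there are few bad pairs, then suitable residue classes, called \emph{cells}, are almost monochromatic on short intervals. This is Lemma~\ref{lem: key}. Its proof averages over the rotations $\pi/\bar\pi$, where $\pi$ is a Gaussian prime. Second, a rational rotation turns a bad pair of cells into many bad pairs of integers. This makes the chain argument available for cells, and it shows that all their switches go in the same direction. Third, the colors of the cells define a $q$-adic coloring without bad pairs, and such a coloring has a monochromatic solution unless $P$ is obstructed.

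One difficulty remains. The values of $R$ have density zero, so they might all have the minority color of their cell. However, after rotating a point made of two such values, each coordinate is spread over a set of positive density. This produces the final bad pairs.

\subsection{Colorings of the $q$-adic integers}
A ball $r+q^k\Z_q\subseteq\Z_q$ is \emph{regular} if $k>v_q(2r)$. A ball inside a regular ball is regular, and all sufficiently small balls around a nonzero element are regular. A $2$-coloring of an open subset of $\Z_S$ is \emph{admissible} if it is locally constant and has no bad pair. Fixing some of the coordinates in an admissible coloring leaves an admissible coloring of the others.

\begin{proposition}\label{prop: ball}
Let $B\subseteq\Z_S$ be a product of regular balls.
\begin{enumerate}[label={\rm (\alph*)}]
\item Squaring maps $B$ homeomorphically onto a coset of an open subgroup of $\Z_S$, and it preserves normalized Haar measure.
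\item Any two points of $B+iB$ are invertible in $\Q_S[i]$, and their ratio is a unit of $\Z_S[i]$.
\item Every admissible coloring of $B$ is constant.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a) and (b), consider one factor $r+q^k\Z_q$, and let $\theta=q^k/(2r)\in q\Z_q$. We have $(r+q^kt)^2=r^2+2rq^k(t+\theta t^2)$, and $t\mapsto t+\theta t^2$ is a bijective isometry of $\Z_q$. This gives (a). Every point has the form $r(1+i)(1+\theta(1-i)\zeta)$ with $\zeta\in\Z_q[i]$, and the last factor is a unit. This gives (b).

For (c), use (a) to transfer the coloring to the coset of squares, and identify this coset affinely with $\Z_S$. The result is a periodic coloring. If it is not constant, then it has a switch in each direction: there are integers $k,l$ such that $k$ and $l+1$ are red while $k+1$ and $l$ are blue. The identity $k+(l+1)=(k+1)+l$ gives a bad pair.
\end{proof}

For each prime $q$, let
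\[
U_q:=(b+2a\Z_q)\setminus\{0\}.
\]
If $x$ and $-x$ both lie in $U_q$, then an admissible coloring gives them the same color, since $x+ix$ and $-x-ix$ have the same norm.

We will use Vosper's theorem~\cite{Vosper}: if $A,B\subseteq\F_q$ satisfy $|A|,|B|\geq2$ and $|A+B|\leq|A|+|B|-1\leq q-2$, then $A$ and $B$ are arithmetic progressions with a common difference.

\begin{proposition}\label{prop: units}
If $q\nmid2a$ and $q\neq5$, then every admissible coloring of $U_q=\Z_q\setminus\{0\}$ is constant on the units.
\end{proposition}
\begin{proof}
Each nonzero class modulo $q$ is a regular ball, so the color of a unit $x$ depends only on $x^2$ modulo $q$. This settles $q=3$. Let $q\geq7$, and suppose that both colors occur on the units. Give $0\in\F_q$ the color of $q\in U_q$. We obtain a partition $A\cup B$ of the $(q+1)/2$ squares of $\F_q$ in which both parts have a nonzero element.

A relation $\alpha+\alpha'=\beta+\beta'$ with $\alpha,\alpha'\in A$ and $\beta,\beta'\in B$ has a nonzero term, so it would lift to a bad pair by Hensel's lemma. Thus there is no such relation. Hence $A-B$ is disjoint from $B-A$, and
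\[
|A-B|\leq(q-1)/2=|A|+|B|-1.
\]
Suppose that $A=\{\alpha\}$. The equation $x^2+y^2=2\alpha$ has at least $q-1\geq6$ solutions in $\F_q$, and only four of them have $x^2$ or $y^2$ in $A$. Any other solution gives a forbidden relation. So $|A|\geq2$, and likewise $|B|\geq2$.

By Vosper's theorem, $A$ and $B$ are progressions with a common difference $d\neq0$. Hence there are at least $(q-3)/2$ squares $\sigma$ such that $\sigma+d$ is a square. Each gives four solutions of $y^2-x^2=d$, except that $\sigma=0$ and $\sigma=-d$ give two. This equation has $q-1$ solutions, so $2(q-3)-4\leq q-1$, and therefore $q=7$. But $\{0,1,2,4\}\subseteq\F_7$ cannot be split into two pairs whose differences agree up to sign.
\end{proof}

The next lemma is the only step towards the lower bounds that uses the absence of \ref{O1} and \ref{O2}.

\begin{lemma}\label{lem: local}
If $P$ is not obstructed, then for every finite nonempty set $S$ of primes, every admissible coloring of $\prod_{q\in S}U_q$ has a monochromatic solution.
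\end{lemma}
\begin{proof}
First let $S=\{q\}$. By \eqref{eq: substitution}, $R$ maps pairs from $b+2a\Z_q$ into $b+2a\Z_q$.

\medskip
\noindent{\bf Case 1.} $q$ is odd, $q\mid a$ and $q\nmid b$.
Then $U_q$ is a regular ball, so the coloring is constant and any solution will do.

\medskip
\noindent{\bf Case 2.} $q=2$ or $q\mid\gcd(a,b)$.
The map $x\mapsto R(x,x)=x^2+\Delta$ is a contraction of $b+2a\Z_q$, so it has a fixed point $t$. If $t\neq0$, then $(t,t,t)$ is a monochromatic solution. Otherwise $\Delta=0$ and $U_q=2a\Z_q\setminus\{0\}$. As \ref{O2} fails, either $q=2$ and $a$ is odd, or $q\equiv1\pmod4$.

Suppose that $q=2$ and $a$ is odd. For all $y$ close to $0$, the value $R(2,y)=2+y^2/2$ has the color of $2$. If one such $y$ also has this color, we are done. If not, $(y,y,y^2)$ is monochromatic.

Suppose that $q\equiv1\pmod4$, and take $\iota\in\Z_q$ with $\iota^2=-1$. The values $R(x,x)=x^2$ and $R(\iota x,\iota x)=-x^2$ have the same color. So we are done if $x$ and $\iota x$ differ in color for some $x$. Otherwise all the points $(x,\iota x)$ are monochromatic. They all have norm $0$, so the coloring is constant.

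\medskip
\noindent{\bf Case 3.} $q\nmid2a$.
If the units have a single color, it suffices that one of $R(1,1)=1+\Delta$ and $R(2,2)=4+\Delta$ is a unit. This is clear for $q\geq5$, and for $q=3$ it holds because \ref{O1} fails. By Proposition~\ref{prop: units}, we may now assume that $q=5$ and that the classes $\pm1$ have one color while the classes $\pm2$ have the other.

Suppose that there is no monochromatic solution. Let $y\in U_5$ be divisible by $5$, and let $r$ be a unit of the same color. After perturbing $y$ and $r$, the values $R(y,y)$, $R(r,y)$ and $R(r,r)$ are nonzero, and so they have the other color. Modulo $5$ they are $\Delta$, $\Delta+3r^2$ and $\Delta+r^2$. These three classes are distinct, so they must be $0$, $2r$ and $-2r$ in some order. Adding them gives $3\Delta+4r^2\equiv0\pmod5$. We have also found a multiple of $5$ with the color of $2r$, so the same argument gives $3\Delta+4(2r)^2\equiv0\pmod5$. Hence $5\mid12r^2$, a contradiction.

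\medskip
For general $S$ we use induction. Write the product as $U_q\times U'$, and for $s\in U_q$ let $A_s$ be the set of $t\in U'$ such that $(s,t)$ is red. The sets $A_s$ form a chain under inclusion. Indeed, if $t\in A_s\setminus A_{s'}$ and $t'\in A_{s'}\setminus A_s$, then the red point $(s,t)+i(s',t')$ and the blue point $(s,t')+i(s',t)$ have the same norm.

Color $s$ red if $A_s$ contains a solution, and blue otherwise. In the latter case $U'\setminus A_s$ contains a solution, by induction. This coloring of $U_q$ is locally constant, since $A_s$ is constant on regular balls by Proposition~\ref{prop: ball}(c). If $s_1,s_2$ are red and $s_3,s_4$ are blue, then the chain property gives some $t\in(A_{s_1}\cap A_{s_2})\setminus(A_{s_3}\cup A_{s_4})$. So a bad pair in the new coloring would give one in the original coloring. The new coloring is therefore admissible, and it has a monochromatic solution $(s_1,s_2,s_3)$.

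If this solution is red, combine it with a solution inside the smallest of the sets $A_{s_j}$. If it is blue, combine it with a solution outside the largest of them.
\end{proof}

\subsection{Other tools}
The next proposition replaces $q$-adic rotations by rational ones.

\begin{proposition}\label{prop: lattice}
Let $S$ be a finite set of primes containing $2$, and let $M\in\N$ have all its prime factors in $S$. Let $\Gamma\subseteq\Z_S[i]$ be a coset of an open additive subgroup, and let $\omega\in\Q_S[i]$ be a rotation with $\omega\Gamma\subseteq\Z_S[i]$. Then the rotations $\rho\in\Q(i)$ with the following properties are dense in the complex unit circle.
\begin{enumerate}[label={\rm (\alph*)}]
\item $\rho\Gamma=\omega\Gamma$, and $\rho\xi\equiv\omega\xi\pmod M$ for all $\xi\in\Gamma$.
\item There are $h\in\N$ with no prime factor in $S$ and $\iota\in\Z$ with $\iota^2\equiv-1\pmod h$ such that the set $\Lambda:=\{\xi\in\Gamma\cap\Z[i]:\rho\xi\in\Z[i]\}$ satisfies
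\begin{align*}
\Lambda&=\{x+iy\in\Gamma\cap\Z[i]:y\equiv\iota x\ (\mathrm{mod}\ h)\},\\
\rho\Lambda&=\{x+iy\in\omega\Gamma\cap\Z[i]:y\equiv-\iota x\ (\mathrm{mod}\ h)\}.
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
The circle is isomorphic to the projective line over $\Q$. By weak approximation, we can thus choose $\rho$ close to any given complex rotation and, at the same time, close to $\omega$ in $\Q_S[i]$. This gives (a).

Since $\rho\bar\rho=1$, we can write $\rho=u\bar\gamma/\gamma$, where $u$ involves only Gaussian primes above $S$, and $\gamma\in\Z[i]$ is coprime to $\bar\gamma$ and to all primes in $S$. Then $\Lambda=\Gamma\cap\gamma\Z[i]$ and $\rho\Lambda=\omega\Gamma\cap\bar\gamma\Z[i]$. As $\Z[i]/(\gamma)\cong\Z/h\Z$ for $h=\gamma\bar\gamma$, this gives (b).
\end{proof}

By the Chinese remainder theorem, $\Lambda$ is a coset of a lattice and is equidistributed in $\Gamma$. Moreover, each of the four coordinates of $\xi$ and $\rho\xi$, for $\xi\in\Lambda$, runs over all the integers in the corresponding projection of $\Gamma$ or $\omega\Gamma$. Consider one such coordinate $\lambda_1x+\lambda_2y$, and suppose that it runs over a residue class of modulus $m$. Its fibers in $\Lambda$ are progressions with a common difference. So if $\xi$ is uniform in $\Lambda\cap(I_1\times I_2)$, where the lengths of the intervals $I_1,I_2$ tend to infinity, then
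\begin{equation}\label{eq: fiber}
\max_v\ \Pr(\lambda_1x+\lambda_2y=v)\leq\frac{(1+o(1))m}{\max\{|\lambda_1||I_1|,\,|\lambda_2||I_2|\}}.
\end{equation}

We also need to know that a linear combination involving a value of $R$ is well spread.

\begin{proposition}\label{prop: spread}
Let $K\to\infty$, and let $z=R(x,y)$, where $x$ and $y$ are independent and each is uniform on a set of $\Omega(K)$ integers in $[K,2K]$. Let $z^*$ be independent of $z$, and suppose that either
\begin{enumerate}[label={\rm (\alph*)}]
\item $z^*$ has the same distribution as $z$, or
\item $z^*$ is uniform on a set of $\Omega(H)$ integers in $[H,2H]$, where $H\geq\log K$.
\end{enumerate}
Then for fixed nonzero $\lambda,\lambda^*\in\Q$, the probability that $\lambda z+\lambda^*z^*$ lies in a given set of size $o(K^2)$ is $o(1)$.
\end{proposition}
\begin{proof}
Let $D(k)$ count the integers $x,y,x',y'\in[K,2K]$ with $x^2-x'^2+y^2-y'^2=k$. Fix $u=x+x'$ and $v=y+y'$, and let $d=\gcd(u,v)$. Then $d\mid k$, and $x-x'$ is determined modulo $v/d$, which leaves $O(d)$ choices. There are $O(K^2/d^2)$ pairs $(u,v)$ with a given $d$, so
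\[
D(k)=O\Big(K^2\sum_{d\mid k,\ d\leq4K}\frac1d\Big).
\]
Hence $D(0)=O(K^2\log K)$ and $\sum_{0<|k|\leq T}D(k)^j=O(K^{2j}T)$ for $j=1,2$.

The probability that two independent copies of $\lambda z+\lambda^*z^*$ coincide is $O(K^{-8})\sum_kD(k)^2$ in case (a), by Cauchy--Schwarz. In case (b) it is $O(K^{-4}H^{-1})\sum_{|k|=O(H)}D(k)$. Both quantities are $O(K^{-2})$, and another application of Cauchy--Schwarz finishes the proof.
\end{proof}

\section{Counting monochromatic solutions}

In this section we prove the following statement, which contains the main part of all three theorems.

\begin{theorem}\label{thm: main}
Suppose that $P$ is not obstructed, and let $\eps>0$. Then there is $\gamma>0$ such that for all large $n$, every $2$-coloring of $\X\cap[n,(\frac12+\eps)n^8]$ has at least $\gamma n^2$ monochromatic solutions of $R(x,y)=z$.
\end{theorem}

Suppose that this fails for some $\eps<1$, and put $L=(\frac12+\eps)^{1/2}n^4$. Then along some sequence $n\to\infty$ there are colorings $\phi$ of $\X\cap[n,L^2]$ such that
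\begin{equation}\label{eq: few}
\text{there are $o(n^2)$ exceptional points.}
\end{equation}
All limits and all asymptotic notation in this section are taken along a fixed non-principal ultrafilter on this sequence. In particular, every bounded quantity converges. By a density we always mean such a limit. Implicit constants may depend on anything except $n$.

For sequences $N=N(n)$ and $N'=N'(n)$, write $N\prec N'$ if $\lim N/N'<1$. They are \emph{comparable} if this limit is finite and nonzero. A \emph{scale} is a sequence $N$ with $n\prec N\prec L$. A \emph{window} is an interval $[s_1N,s_2N]$, where $s_1<s_2$ are constants and both ends are scales. If $x,y\in\X$ lie in windows, then $R(x,y)$ is colored, so Lemma~\ref{lem: bad} applies.

Let $w_0=\max\{2\cdot10^4,2a\}$. For an integer $w\geq w_0$, a \emph{cell of level $w$} is a residue class $C=r+m\Z\subseteq\X$ such that the prime factors of $m$ are exactly the primes up to $w$, and $r+m\Z_q$ is a regular ball for each of them. For a cell $C$ and a scale $N$, there is a measurable function $F_{C,N}$ with values in $[-1,1]$ such that
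\[
\lim\E_{x\in C\cap[s_1N,s_2N]}\,\phi(x)=\frac1{s_2-s_1}\int_{s_1}^{s_2}F_{C,N}(s)\,ds
\]
for all windows $[s_1N,s_2N]$. It is defined on the open interval of those $s$ for which $sN$ is a scale.

\subsection{Utilizing switches of almost monochromatic cells}
Our key lemma says that cells are almost monochromatic on short intervals. We postpone its proof to Section~\ref{sec: key}.

\begin{lemma}\label{lem: key}
If $C$ is a cell of level $w$ and $N$ is a scale, then $1-F_{C,N}(s)^2\leq\sqrt{8/w}$ for almost every $s$.
\end{lemma}

Thus the local density of the minority color is almost everywhere at most $\sqrt{2/w}\leq1/100$. We say that $C$ is \emph{red at $N$} if, for all sufficiently small $\delta>0$, the blue numbers have density at most $1/50$ in $C\cap[(1-\delta)N,(1+\delta)N]$. We define \emph{blue at $N$} in the same way. By the Lebesgue differentiation theorem, for almost every $s$ the cell $C$ has a color at $sN$, and this color is the sign of $F_{C,N}(s)$.

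The next lemma rules out bad pairs of cells.

\begin{lemma}\label{lem: transfer}
Let $\Gamma$ and $\omega$ be as in Proposition~\ref{prop: lattice}, and suppose that the integers in $\re\Gamma$, $\im\Gamma$, $\re\omega\Gamma$ and $\im\omega\Gamma$ form cells $C_1$, $C_2$, $C_3$ and $C_4$. Let $N_1,\dots,N_4$ be scales such that $N_1^2+N_2^2=N_3^2+N_4^2$ and $N_1,N_3,N_4$ are comparable. Then it is impossible that $C_1,C_2$ have one color at $N_1,N_2$ while $C_3,C_4$ have the other color at $N_3,N_4$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $\delta$ be small. Take $\rho$ from Proposition~\ref{prop: lattice} within $\delta^2$ of $\lim(N_3+iN_4)/(N_1+iN_2)$. Choose $\xi=x+iy$ uniformly among the points of $\Lambda$ with $|x-N_1|\leq\delta N_1$ and $|y-N_2|\leq\delta N_2$. By \eqref{eq: fiber}, each of $x$ and $y$ has the minority color of its cell with probability at most $1/50+o(1)$.

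Write $\re\rho\xi=\lambda_1x+\lambda_2y$. This number lies in $C_3$, in an interval with center $(1+O(\delta^2))N_3$ and radius $r=\delta(|\lambda_1|N_1+|\lambda_2|N_2)$. Here $\delta N_3/2\leq r=O(\delta N_3)$, and the implicit constants do not depend on $\delta$. So the interval lies in a short window centered at $N_3$ of radius $(1+O(\delta))r$. By \eqref{eq: fiber}, the distribution of $\re\rho\xi$ is at most $2+O(\delta)$ times the uniform distribution on the part of $C_3$ in this window. Hence $\re\rho\xi$ has the minority color with probability at most $2/50+O(\delta)$. The same holds for $\im\rho\xi$.

Therefore $\{\xi,\rho\xi\}$ is a bad pair with probability at least $1/2$. This gives $\Omega(N_1N_2)=\Omega(n^2)$ disjoint bad pairs, contradicting Lemma~\ref{lem: bad} and \eqref{eq: few}.
\end{proof}

In particular, we may take $\omega=1$ and let $\Gamma$ be the closure of $C+iC'$, for any two cells $C$ and $C'$. Then $C_1=C_3=C$ and $C_2=C_4=C'$.

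We call a scale $K$ an \emph{upward switch} of $C$ if $F_{C,K}$ is almost everywhere negative on $s<1$ and almost everywhere positive on $s>1$. A \emph{downward switch} is defined with the signs reversed. We can now apply the chain argument of~\cite{KLP}.

\begin{lemma}\label{lem: monotone}
For every cell $C$ and scale $N$, the sign of $F_{C,N}$ agrees almost everywhere with a monotone function. Moreover, after possibly exchanging the two colors, no cell is red at a scale $N$ and blue at a scale $N'\succ N$.
\end{lemma}
\begin{proof}
Let $C,C'$ be cells, and let $\chi(u)$ and $\chi'(u)$ be the signs of $F_{C,N}(\sqrt u)$ and $F_{C',N}(\sqrt u)$. Suppose that, even up to null sets, $\chi$ is not non-increasing and $\chi'$ is not non-decreasing. Then there are density points $u_1<u_2$ of $\{\chi=-1\}$ and $\{\chi=+1\}$, respectively. For small $\tau>0$, choose $j\in\N$ with $|u_1+j\tau-u_2|\leq\tau$. For most $u$ within $\tau$ of $u_1$, the chain
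\[
u,\ u+\tau,\ \dots,\ u+j\tau
\]
starts with $\chi=-1$ and ends with $\chi=+1$, so one of its steps goes from $-1$ to $+1$. Hence $\chi(u)=-1$ and $\chi(u+\tau)=+1$ for a set of $u$ of positive measure. In the same way, and with the same $\tau$, we have $\chi'(u')=+1$ and $\chi'(u'+\tau)=-1$ for a set of $u'$ of positive measure. As $(u+\tau)+u'=u+(u'+\tau)$, this contradicts Lemma~\ref{lem: transfer}. Taking $C'=C$ proves the first assertion. The argument also shows that an upward switch and a downward switch, of any cells, are never comparable.

\begin{claim}\label{cl: switch}
If $C$ is blue at $N$ and red at $N'\succ N$, then $C$ has an upward switch.
\end{claim}
\begin{proof}
We may assume that $C$ has no upward switch comparable to $N$ or to $N'$. By the first assertion, $N=o(N')$, the cell $C$ is blue at all scales above $N$ that are comparable to $N$, and it is red at all scales below $N'$ that are comparable to $N'$. So the sum of $\phi$ over $C\cap[2^jN,2^{j+1}N]$ is negative for $j=0$ and positive for the largest $j$ with $2^{j+1}N\leq N'$. Choose $j=j(n)$ such that this sum is negative for $j$ and non-negative for $j+1$, and let $K=2^jN$. Then $F_{C,K}$ is negative on a subset of $[1,2]$ of positive measure, and positive on such a subset of $[2,4]$. So $C$ has an upward switch comparable to $K$.
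\end{proof}

Now suppose that $C$ has an upward switch $K$ and $C'$ has a downward switch $K'$. These are not comparable, and by the symmetry between the colors we may assume that $K'=o(K)$. Choose a scale $N_2$, comparable to $K'$, at which $C'$ is red. For $s$ slightly larger than $1$, let
\[
N_1=sK,\qquad N_3=0.8sK,\qquad N_4=(N_1^2+N_2^2-N_3^2)^{1/2}=(0.6+o(1))sK.
\]
We can choose $s$ so that $C'$ has a color at $N_4$. As $C$ is red at $N_1$ and blue at $N_3$, Lemma~\ref{lem: transfer} shows that $C'$ is red at $N_4$.

If $C'=C$, this is impossible, since $N_4\prec K$. So no cell has switches of both kinds. In general, $C'$ is blue just above $K'$ and red at $N_4$, so Claim~\ref{cl: switch} gives it an upward switch, which we have just excluded. Hence all switches have the same direction, and we may assume that it is upward. The lemma now follows from Claim~\ref{cl: switch} with the colors exchanged.
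\end{proof}

\subsection{Putting things together}
We name the colors as in Lemma~\ref{lem: monotone}. There are countably many cells, and each of them fails to have a color at $sn^2$ for at most one value of $s$. So we can fix a scale
\[
N_0=s_0n^2\quad\text{with}\quad1<s_0^4<1+\eps
\]
at which every cell $C$ has a color, which we denote by $\Phi(C)$. We say that a cell is \emph{purely red} on a window if the blue numbers have density zero in its intersection with the window, and we define \emph{purely blue} likewise.

\begin{lemma}\label{lem: pure}
There are cells $C_1,C_2,C_3$ with a common modulus such that $R(C_1,C_2)\subseteq C_3$, and either all three are purely red on every window above $N_0$, or all three are purely blue on every window below $N_0$.
\end{lemma}
\begin{proof}
For $w\geq w_0$, let $S$ be the set of primes up to $w$, and let $V_w=\prod_{q\in S}U_q$. We identify cells of level $w$ with their closures, which are the products of regular balls in $V_w$.

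We first show that nested cells of level $w$ have the same color. Split a cell $C$ into cells of level $w$ with a common modulus $m'$, and give each element of $C$ the color of its part. If this coloring is not constant, then Proposition~\ref{prop: ball}(c) gives a bad pair $\{\xi,\xi'\}$. By Proposition~\ref{prop: ball}(b), the rotation $\omega=\xi'/\xi$ maps $\Gamma=\xi+m'\Z_S[i]$ onto $\xi'+m'\Z_S[i]$. This contradicts Lemma~\ref{lem: transfer}, with all four scales equal to $N_0$. So all parts have the same color, which must be $\Phi(C)$.

Hence $\Phi$ defines a locally constant coloring $\Phi_w$ of $V_w$. This coloring is admissible. Indeed, suppose that $\{\xi,\xi'\}$ is a bad pair. Using Proposition~\ref{prop: ball}(a), we may perturb it so that the common norm is nonzero at every prime in $S$. Let $\omega=\xi'/\xi$ and $\Gamma=\xi+m\Z_S[i]$, where $m$ is a high power of $\prod_{q\in S}q$. The four projections of $\Gamma$ and $\omega\Gamma$ are small cells around the coordinates of $\xi$ and $\xi'$, and we contradict Lemma~\ref{lem: transfer} again.

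Write elements of $V_w$ as $(t,u)$, where $t\in V_{w_0}$ and $u=(u_q)_{w_0<q\leq w}$. We need two observations.
\begin{enumerate}[label={\rm (U\arabic*)}]
\item\label{U1} Replacing a unit coordinate $u_q$ by another unit does not change the color.
\item\label{U2} Appending a unit coordinate at the next prime $q>w$ does not change the color.
\end{enumerate}
The first is Proposition~\ref{prop: units}. For the second, let $C$ be a cell of level $w$. By \ref{U1}, the cells $C\cap(j+q\Z)$ with $1\leq j<q$ all have the same color. They cover a proportion $1-1/q$ of $C$, so this color is $\Phi(C)$.

\begin{claim}\label{cl: tail}
For each cell $C$ of level $w_0$ there is $w_1\geq w_0$ with the following property. If $w\geq w_1$, and $(t,u)\in V_w$ is such that $t\in C$ and $u_q$ is a unit for all $w_0<q\leq w_1$, then $(t,u)$ has color $\Phi(C)$.
\end{claim}
\begin{proof}
Say that $\Phi(C)$ is red. By Proposition~\ref{prop: ball}(c), the color of $(t,u)$ is the same for all $t\in C$, so we fix $t$. If no element $(t,u)$ of any level is blue, take $w_1=w_0$. Otherwise, choose $w_1$ and a blue element $x=(t,u)\in V_{w_1}$.

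Suppose that $y=(t,u')\in V_w$ is blue and has unit coordinates for $w_0<q\leq w_1$. Extend $x$ to $V_w$ by units; it stays blue by \ref{U2}. For each prime $q\in(w_0,w]$, at least one of $x_q,y_q$ is a unit. If both are, put $x'_q=x_q$ and $y'_q=y_q$. If only one is, change it to $5$, which \ref{U1} allows, and put
\[
x'_q=\frac{3x_q+4y_q}{5},\qquad y'_q=\frac{4x_q-3y_q}{5}.
\]
In both cases $x'_q$ and $y'_q$ are units, and $x_q'^2+y_q'^2=x_q^2+y_q^2$. Let $x'$ and $y'$ have these coordinates, together with $t$ at the primes up to $w_0$. They are red by \ref{U2}. So $x+iy$ and $x'+iy'$ form a bad pair, a contradiction.
\end{proof}

By Lemma~\ref{lem: local}, the coloring $\Phi_{w_0}$ has a solution of some color $\sigma$. Surround its entries by three cells of level $w_0$ with a common modulus. As the modulus is even, $R$ maps the first two cells into the third. Choose $w_1$ so that Claim~\ref{cl: tail} holds for all three. For each prime $q\in(w_0,w_1]$, choose $r_q\in\{1,2\}$ with $q\nmid r_q^2+\Delta$. Restrict the first two cells to $r_q$ and the third to $r_q^2+\Delta$ modulo $q$. We obtain cells $C_1,C_2,C_3$ with $R(C_1,C_2)\subseteq C_3$ such that $\Phi(C)=\sigma$ for every cell $C$ contained in one of them.

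Let $I$ be a window above $N_0$ if $\sigma$ is red, and a window below $N_0$ if $\sigma$ is blue. For any $w\geq w_1$, each $C_j$ is a finite disjoint union of cells of level $w$, apart from a periodic set of arbitrarily small density. By Lemmas~\ref{lem: key} and~\ref{lem: monotone}, the color $-\sigma$ has density at most $\sqrt{2/w}$ in each of these cells on $I$. Letting $w\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take $C_1,C_2,C_3$ and their color $\sigma$ from Lemma~\ref{lem: pure}, and let $\delta>0$ be small. We will apply Proposition~\ref{prop: lattice} with $\omega=1$ and with $\Gamma$ the closure of $C_3+iC_j$ for some $j$. For the resulting $h$ and $\iota$, the form $x^2+y^2\equiv(x+\iota y)(x-\iota y)$ takes every value modulo $h$. So by restricting $x\in C_1$ and $y\in C_2$ to suitable classes modulo $h$, we can put $R(x,y)$ in any prescribed class modulo $h$.

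\medskip
\noindent{\bf Case 1.} There is a scale $K$, comparable to $n$, such that $C_1,C_2$ are purely of color $\sigma$ on $I=[K,(1+\delta)K]$, and $C_3$ is purely of color $\sigma$ on $I'=[(1-\delta)K^2,(1+3\delta)K^2]$.

Take $j=3$, and choose $\rho\neq1$ very close to $1$. Let $z=R(x,y)$, where $x\in C_1\cap I$ and $y\in C_2\cap I$ are independent and uniform in classes that ensure $h\mid z$. Let $z^*$ be an independent copy of $z$, and put $\xi=z+iz^*\in\Lambda$. With probability $1-o(1)$, both $x$ and $y$ have color $\sigma$ and $x+iy$ is not exceptional. So with probability $1-o(1)$, the point $\xi$ has color $-\sigma$.

Both coordinates of $\rho\xi$ lie in $C_3\cap I'$, where only $o(K^2)$ numbers have color $-\sigma$. By Proposition~\ref{prop: spread}(a), the point $\rho\xi$ has color $\sigma$ with probability $1-o(1)$. By Lemma~\ref{lem: bad}, one of $\xi$ and $\rho\xi$ is then exceptional. However, the divisor bound shows that $\xi$ takes each value with probability at most $n^{-4+o(1)}$. This contradicts \eqref{eq: few}.

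\medskip
\noindent{\bf Case 2.} There is no such scale.

If $\sigma$ were blue, then $K=s_0^{1/4}n$ would be as in Case~1. So $\sigma$ is red. Case~1 also fails for $K=2n$, although $C_3$ is purely red on the corresponding window $I'$. Hence for some $j\in\{1,2\}$ there is a set $Y\subseteq C_j\cap[2n,4n]$ of $\Omega(n)$ blue numbers.

Use this $j$, and choose $\rho$ within $\delta$ of $(1+i)/\sqrt2$. Passing to a subset, we may assume that $Y$ lies in one class modulo $h$. Let $z^*$ be uniform in $Y$. Independently, let $z=R(x,y)$, where $x\in C_1$ and $y\in C_2$ are independent and uniform in $[N_0,(1+\delta)N_0]$, in classes that ensure $\xi:=z+iz^*\in\Lambda$. As before, $z$ is blue with probability $1-o(1)$, and then $\xi$ is blue.

We have $|\xi|=(1+O(\delta))N_0^2$ and $N_0^4<(1+\eps)n^8$. So for small $\delta$, we have $R(z,z^*)\leq L^2$, and both coordinates of $\rho\xi$ lie in a window around $N_0^2/\sqrt2\prec L$. These coordinates belong to $C_3$ and $C_j$, which are purely red on that window. By Proposition~\ref{prop: spread}(b), applied with $K=N_0$ and $H=2n$, the point $\rho\xi$ is red with probability $1-o(1)$. One of $\xi$ and $\rho\xi$ is then exceptional. As $\xi$ takes each value with probability at most $n^{-5+o(1)}$, this again contradicts \eqref{eq: few}.
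\end{proof}

\subsection{Proof of the key lemma, Lemma~\ref{lem: key}}\label{sec: key}
Let $C=r+m\Z$ be a cell of level $w$. Fix a window $I=[s_1N,s_2N]$ and $\eta>0$. We first show that $\phi$ is nearly periodic on short intervals. The use of the Tur\'an--Kubilius inequality followed by Cauchy--Schwarz comes from the Daboussi--K\'atai criterion~\cite{Katai}, which was applied over $\Z[i]$ by Frantzikinakis and Host~\cite{FH} and by Sun~\cite{Sun}. Here an arbitrary function of the norm takes the place of a multiplicative function.

\begin{claim}\label{cl: periodic}
There is a multiple $M$ of $m$ with the following property. Cut $I$ into $M$ intervals $J$ of equal length. Then there is a $2$-coloring $\psi$, periodic modulo $M$ on each $J$, which differs from $\phi$ on a subset of $C\cap I$ of density at most $\eta$.
\end{claim}
\begin{proof}
Let $\mathcal P$ be a finite set of primes $p\equiv1\pmod4$ for which $\ell:=\sum_{p\in\mathcal P}1/p$ is large. For each $p\in\mathcal P$, fix a Gaussian prime $\pi_p$ of norm $p$. For distinct $p,p'\in\mathcal P$, the number $\beta=\beta_1+i\beta_2=\pi_p\bar\pi_{p'}$ has $\beta_1\beta_2\neq0$, since $pp'$ is not a square. Let $M$ be a large common multiple of $m$ and of all the numbers $4a\beta_1\beta_2$.

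Split $W=\X\cap I$ into \emph{pieces}, according to the interval $J$ and the residue modulo $M$. Let $\phi_0$ be obtained by averaging $\phi$ over each piece. Let $\theta=\phi-\phi_0$ on $W$, and $\theta=0$ elsewhere. Choose $H\colon\Z\to[-1,1]$ with $H(x^2+y^2)=-\phi(R(x,y))$ for all $x,y\in W$. If $x+iy$ is not exceptional, then
\[
1+\phi(x)\phi(y)=H(x^2+y^2)\big(\phi(x)+\phi(y)\big).
\]
Averaging over $x,y\in W$ and using \eqref{eq: few}, we obtain
\[
\E\big(1+\phi_0(x)\phi_0(y)\big)\leq\E|\phi_0(x)+\phi_0(y)|+2\big|\E\,H(x^2+y^2)\theta(x)\big|+o(1).
\]
Since $1+uv-|u+v|\geq(1-|u|)(1-|v|)$ for $u,v\in[-1,1]$, this gives
\begin{equation}\label{eq: zero one}
\big(\E_{x\in W}(1-|\phi_0(x)|)\big)^2\leq2\big|\E_{x,y\in W}H(x^2+y^2)\theta(x)\big|+o(1).
\end{equation}

We now bound the right-hand side. Until the end of the claim, implicit constants depend only on $a$, $s_1$ and $s_2$. Let $G(x+iy)=\theta(x)1_W(y)$, which is supported in the disc $D=\{\xi\in\Z[i]:|\xi|\leq2s_2N\}$. The events $\pi_p\mid\xi$ are asymptotically independent on $D$, with probabilities $1/p$. So the number of them that occur has mean $\ell+o(1)$ and variance at most $\ell+o(1)$. Therefore
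\begin{align*}
\sum_\xi H(\xi\bar\xi)G(\xi)&=\frac1\ell\sum_{p\in\mathcal P}\sum_{\pi_p\mid\xi}H(\xi\bar\xi)G(\xi)+O(N^2\ell^{-1/2})\\
&=\frac1\ell\sum_{\xi\in D}H(\xi\bar\xi)\sum_{p:\,\bar\pi_p\mid\xi}G(\xi\pi_p/\bar\pi_p)+O(N^2\ell^{-1/2}),
\end{align*}
where we rotated each term by $\pi_p/\bar\pi_p$. Apply Cauchy--Schwarz to remove $H$, and expand the square of the inner sum. The diagonal terms contribute $O(\ell N^2)$. For $p\neq p'$, the substitution $\xi=\bar\pi_p\bar\pi_{p'}\zeta$ gives the term
\[
\sum_{\zeta\in\Z[i]}G(\beta\zeta)G(\bar\beta\zeta),\quad\text{where }\beta=\pi_p\bar\pi_{p'}.
\]
Put $u=\re\beta\zeta$ and $v=\re\bar\beta\zeta$, so that $\zeta=\frac{u+v}{2\beta_1}+i\frac{v-u}{2\beta_2}$. Fix $v\in W$. The integers $u$ for which $\zeta\in\Z[i]$ and $\im\beta\zeta,\im\bar\beta\zeta\in W$ form the intersection of an interval with a union of classes modulo $M$. The function $\theta$ sums to zero on every piece, and the pieces that are only partly covered lie in at most two intervals $J$. So the sum over $u$ is $O(N/M)$, and the whole term is $O(N^2/M)$.

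It follows that the right-hand side of \eqref{eq: zero one} is $O(\ell^{-1/2}+|\mathcal P|M^{-1/2})$. We can make this as small as we wish by choosing first $\mathcal P$ and then $M$. Let $\psi$ be the majority color on each piece. It differs from $\phi$ on a proportion $\frac12\E(1-|\phi_0|)$ of $W$, and $C\cap I$ is a fixed positive proportion of $W$. This proves the claim.
\end{proof}

There are only finitely many possible periodic patterns, so we may regard the pattern of $\psi$ on each $J$ as independent of $n$. Fix one interval $J$. Let $\eta_J$ be the density of $\{\phi\neq\psi\}$ in $C\cap J$, and let $\mu_J$ be the mean of $\psi$ on $C\cap J$.

\begin{claim}\label{cl: gap}
We have $(1-\mu_J^2)^2\leq8/w+64\eta_J$.
\end{claim}
\begin{proof}
Let $S$ be the set of primes dividing $M$, and let $B=\prod_{q\in S}B_q$ be the closure of $C$ in $\Z_S$. Thus $B_q$ is a regular ball for $q\leq w$, and $B_q=\Z_q$ for $q>w$. We view $\psi$ as a function on $B$. Let $\mathcal G_q$ be the compact group of rotations in $\Z_q[i]$ that preserve $B_q+iB_q$, and let $\mathcal G=\prod_{q\in S}\mathcal G_q$. This group acts on $\Gamma=B+iB$ and preserves its normalized Haar measure. Let $\Pi$ be the orthogonal projection of $L^2(\Gamma)$ given by averaging over $\mathcal G$.

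Define an operator on $L^2(B)$ by
\[
Tk(x)=\E_{y\in B}\,\E_{\omega\in\mathcal G}\,k\big(\re\omega(x+iy)\big).
\]
It is the tensor product of the analogous operators $T_q$. Each $T_q$ fixes constants and preserves means. We show that it has norm at most $2/w$ on functions of mean zero.

If $q\leq w$, then Proposition~\ref{prop: ball}(b) shows that the orbits of $\mathcal G_q$ are the level sets of $x^2+y^2$. By Proposition~\ref{prop: ball}(a), the variable $x^2+y^2$ is independent of $x$. So $T_q$ annihilates functions of mean zero. If $q>w$ and $\im\omega$ is a unit, then $\re\omega(x+iy)$ is uniform on $\Z_q$ for each fixed $x$. The circle modulo $q$ has $q\pm1$ points, and only two of them have imaginary part zero. So the remaining rotations have measure at most $2/(q-1)\leq2/w$, and each of them contributes an operator of norm at most $1$.

Hence $T$ also has norm at most $2/w$ on functions of mean zero, and
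\[
\|\Pi(\psi\circ\re)\|^2=\langle T\psi,\psi\rangle\leq\mu_J^2+2/w.
\]
By symmetry, the same bound holds for $\psi\circ\im$. Let $A_+$ and $A_-$ be the indicator functions of the points of $\Gamma$ that are red and blue under $\psi$. Then $A_+-A_-=\frac12(\psi\circ\re+\psi\circ\im)$, and $A_++A_-$ has mean $\frac12(1+\mu_J^2)$. Therefore
\begin{equation}\label{eq: gap}
\frac{(1+\mu_J^2)^2}{4}\leq\|\Pi A_++\Pi A_-\|^2\leq\mu_J^2+\frac2w+4\langle\Pi A_+,\Pi A_-\rangle.
\end{equation}

The last inner product is the average over $\omega\in\mathcal G$ of $e(\omega):=\E_{\xi\in\Gamma}A_+(\xi)A_-(\omega\xi)$. Fix $\omega$ and $\kappa>0$. Take $\rho$ from Proposition~\ref{prop: lattice} sufficiently close to $1$, and choose $\xi$ uniformly in $\Lambda\cap(J\times J)$. Then $\xi$ is asymptotically uniform in $\Gamma$ modulo $M$, and $\rho\xi\equiv\omega\xi\pmod M$. By \eqref{eq: fiber}, each of the four coordinates of $\xi$ and $\rho\xi$ lies outside $J$ or in $\{\phi\neq\psi\}$ with probability at most $\eta_J+\kappa$. So $\xi$ is red and $\rho\xi$ is blue under $\phi$ with probability at least $e(\omega)-4\eta_J-4\kappa-o(1)$. By Lemma~\ref{lem: bad} and \eqref{eq: few}, this probability is $o(1)$. As $\kappa$ is arbitrary, $e(\omega)\leq4\eta_J$. Substituting this in \eqref{eq: gap} proves the claim.
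\end{proof}

Since $\psi$ is periodic on $J$, the mean of $|F_{C,N}-\mu_J|$ over $N^{-1}J$ is at most $2\eta_J$. The mean of $\eta_J$ over the intervals $J$ is at most $\eta$. So by Claim~\ref{cl: gap}, the positive part of $1-F_{C,N}^2-\sqrt{8/w}$ has mean at most $8\sqrt\eta+4\eta$ on $[s_1,s_2]$. As $\eta$ and the window are arbitrary, this proves Lemma~\ref{lem: key}.\qed

\section{Proofs of Theorems~\ref{thm: char}, \ref{thm: interval} and~\ref{thm: counting}}

Suppose first that $P$ is not obstructed. By \eqref{eq: substitution}, Theorem~\ref{thm: main} with $2an+b$ in place of $n$ gives the following. For every $\eps>0$ and all large $n$, every $2$-coloring of $[n,(64a^7+\eps)n^8]$ has $\Omega(n^2)$ monochromatic solutions of $P(x,y)=z$. Together with \eqref{eq: f lower}, this proves Theorem~\ref{thm: interval}. It also shows that every $2$-coloring of $[n]$ has $\Omega(n^{1/4})$ monochromatic solutions. Together with \eqref{eq: g upper}, this proves Theorem~\ref{thm: counting}. In particular, the equation is $2$-Ramsey.

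Now suppose that $P$ is obstructed. We color $\X$ so that $R(x,y)=z$ has at most one monochromatic solution.

\medskip
\noindent{\bf Case 1.} \ref{O1} holds.
Color the multiples of $3$ red and all other numbers blue. If $x$ and $y$ are red, then $R(x,y)\equiv\Delta\equiv2\pmod3$, so $R(x,y)$ is blue. If they are blue, then $R(x,y)\equiv1+\Delta\equiv0\pmod3$, so $R(x,y)$ is red.

\medskip
\noindent{\bf Case 2.} \ref{O2} holds with the prime $q$.
As $b(b-1)=2ac$ and $q\mid b$, we have $v_q(b)\geq v_q(2a)$. So every $x\in\X$ has $v_q(x)\geq1$, and $v_q(x)\geq2$ if $q=2$. Color each nonzero $x$ by the parity of $\lceil\log_2v_q(x)\rceil$, and color $0$ arbitrarily. For $(x,y)\neq(0,0)$, let $k=\min\{v_q(x),v_q(y)\}$. Then $v_q(R(x,y))=2k$ if $q\equiv3\pmod4$, and $v_q(R(x,y))\in\{2k-1,2k\}$ if $q=2$. In both cases
\[
\lceil\log_2v_q(R(x,y))\rceil=\lceil\log_2k\rceil+1,
\]
so $R(x,y)$ differs in color from $x$ or from $y$.

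\medskip
Finally, let $P$ be arbitrary. As in~\cite{GL}, three colors can be arranged in long intervals. Color $x\geq2$ by $\lfloor\frac32\log_2\log_2x\rfloor$ modulo $3$, and color $1$ arbitrarily. If $P(x,y)=z$ and $t=\max\{x,y\}$ is large, then $\log_2\log_2z=\log_2\log_2t+1+o(1)$. So the colors of $z$ and $t$ differ by $1$ or $2$ modulo $3$, and there are only finitely many monochromatic solutions. This completes the proof of Theorem~\ref{thm: char}.\qed

\begin{thebibliography}{99}

\bibitem{BDKPP} Zs.~Baja, D.~Dob\'ak, B.~Kov\'acs, P.~P.~Pach and D.~Pigler, Towards characterizing the 2-Ramsey equations of the form $ax+by=p(z)$, Discrete Math. 346 (2023) 113324.

\bibitem{Bergelson} V.~Bergelson, Ergodic Ramsey theory---an update, in: Ergodic Theory of $\Z^d$ Actions, London Math. Soc. Lecture Note Ser. 228 (1996) 1--61.

\bibitem{CGS} P.~Csikv\'ari, K.~Gyarmati and A.~S\'ark\"ozy, Density and Ramsey type results on algebraic equations with restricted solution sets, Combinatorica 32 (2012) 425--449.

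\bibitem{DR} M.~Di Nasso and M.~Riggio, Fermat-like equations that are not partition regular, Combinatorica 38 (2018) 1067--1078.

\bibitem{FH} N.~Frantzikinakis and B.~Host, Higher order Fourier analysis of multiplicative functions and applications, J. Amer. Math. Soc. 30 (2017) 67--157.

\bibitem{GL} B.~Green and S.~Lindqvist, Monochromatic solutions to $x+y=z^2$, Canad. J. Math. 71 (2019) 579--605.

\bibitem{HKM} M.~J.~H.~Heule, O.~Kullmann and V.~W.~Marek, Solving and verifying the Boolean Pythagorean triples problem via cube-and-conquer, in: Theory and Applications of Satisfiability Testing -- SAT 2016, 228--245.

\bibitem{Katai} I.~K\'atai, A remark on a theorem of H.~Daboussi, Acta Math. Hungar. 47 (1986) 223--225.

\bibitem{KLP} J.~Kim, H.~Liu and P.~P.~Pach, Optimal bounds on the polynomial Schur's theorem, arXiv:2404.00794.

\bibitem{Leng} J.~Leng, A new proof of two-color partition regularity of Pythagorean triples, arXiv:2609.34676.

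\bibitem{LPS} H.~Liu, P.~P.~Pach and Cs.~S\'andor, Polynomial Schur's theorem, Combinatorica 42 (2022) 1357--1384.

\bibitem{Moreira} J.~Moreira, Monochromatic sums and products in $\N$, Ann. of Math. 185 (2017) 1069--1090.

\bibitem{Pach} P.~P.~Pach, Monochromatic solutions to $x+y=z^2$ in the interval $[N,cN^4]$, Bull. Lond. Math. Soc. 50 (2018) 1113--1116.

\bibitem{Prendiville} S.~Prendiville, Counting monochromatic solutions to diagonal Diophantine equations, Discrete Anal. 2021:14.

\bibitem{Rado} R.~Rado, Studien zur Kombinatorik, Math. Z. 36 (1933) 424--470.

\bibitem{Schur} I.~Schur, \"Uber die Kongruenz $x^m+y^m\equiv z^m\pmod p$, Jahresber. Dtsch. Math.-Ver. 25 (1916) 114--117.

\bibitem{Sun} W.~Sun, A structure theorem for multiplicative functions over the Gaussian integers and applications, arXiv:1405.0241.

\bibitem{Vosper} A.~G.~Vosper, The critical pairs of subsets of a group of prime order, J. London Math. Soc. 31 (1956) 200--205.

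\bibitem{Wesley} W.~J.~Wesley, An elementary proof of the 2-regularity of Pythagorean triples, arXiv:2609.39063.

\end{thebibliography}
\end{document}
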